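\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{Yau's conjecture near singular limits of minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that when embedded minimal surfaces in a $3$-manifold converge to a piecewise smooth varifold, with any multiplicities and no genus bound, their low eigenvalues converge to those of the limit. We then prove Yau's first eigenvalue conjecture for all embedded minimal surfaces in $\bS^3$ near the Hopf lift of a singular geodesic net. This covers the Pitts--Rubinstein surfaces constructed by Ketover when their genus is large. It also covers every surface of bounded area with a sufficiently large symmetry group that preserves no Clifford torus.
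\end{abstract}
\maketitle

\section{Introduction}

The coordinate functions of a closed minimal surface $\Sigma\subset\bS^3$ are eigenfunctions of its Laplacian with eigenvalue $2$. Yau \cite[Problem 100]{yau} conjectured that this is the first nonzero eigenvalue $\lambda_1(\Sigma)$ whenever $\Sigma$ is embedded. Choi--Wang \cite{cw} proved that $\lambda_1(\Sigma)\geq 1$, and for tori the conjecture follows from Brendle's classification \cite{brendle}.

In higher genus the conjecture has been checked on examples, mostly by combining reflection symmetries with Courant's nodal domain theorem. Choe--Soret \cite{cs} treated the surfaces of Lawson and of Karcher--Pinkall--Sterling, Kusner--McGrath \cite{km} certain doublings of the equator, and Pigazzini \cite{pig} Wiygul's stacked tori. The surfaces of Karpukhin--Kusner--McGrath--Stern \cite{kkms} satisfy it by construction. For hypersurfaces, Tang--Yan \cite{ty} settled the isoparametric case and Chen \cite{chen} the case of constant scalar curvature. A general proof has been proposed by Zeng (see the discussion in \cite{chen}), but to our knowledge the conjecture remains open.

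Many minimal surfaces come in sequences of bounded area and unbounded genus. Following a proposal of Pitts--Rubinstein \cite{pr}, Ketover \cite{ketover} used equivariant min-max theory to produce such sequences converging to Hopf lifts of geodesic nets, with multiplicity one or two. When the net is polyhedral the limit has no mirror symmetry, and the construction says little about the shape of the surfaces near the singular curves. At the end of \cite{ketover} he asks for a description of the boundary of the space of embedded minimal surfaces of bounded area, pointing to White's theorem on limits mod $2$ \cite{white} as the one general result then available. In this paper we describe the low spectrum at the piecewise smooth points of that boundary.

It is natural to try to compute eigenvalues on the limit, but varifold convergence gives only an upper bound for them. Two great spheres, regarded as one disconnected immersed surface, carry a nonconstant function of zero energy. The associated varifold does not see this function. Two nearby copies of Scherk's surface joined by tiny necks would behave in almost the same way. We will show that embedded minimal surfaces cannot do this: near a singular curve of the limit, all of their sheets are tied together.

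We need a few definitions to state the results. Let $H:\bS^3\to\bS^2$ be the Hopf map. A \emph{geodesic net} $\cT$ in $\bS^2$ is a nonempty finite union of geodesic arcs with positive integer multiplicities, whose weighted unit tangents sum to zero at each vertex. Its lift $H^{-1}(\cT)$, with the same multiplicities, is a stationary integral varifold made of pieces of Clifford tori. We list eigenvalues with multiplicity as $0=\lambda_0\leq\lambda_1\leq\cdots$.

\begin{theorem}\label{main}
Let $\Sigma$ denote a closed embedded minimal surface in $\bS^3$.
\begin{enumerate}[label=\alph*.]
\item Let $\cT$ be a geodesic net whose support is not a great circle, and let $0<\delta<1$. If $\Sigma$ is sufficiently close to $H^{-1}(\cT)$ as a varifold, then
\[\lambda_1(\Sigma)=\dots=\lambda_4(\Sigma)=2,\qquad \lambda_5(\Sigma)>3-\delta.\]
\item For every $\Lambda$ there is an $N$ with the following property. Suppose that $\Sigma$ has area at most $\Lambda$ and is invariant under a finite group $G\subset O(4)$ of order at least $N$ which preserves no Clifford torus. Then $\lambda_1(\Sigma)=2$, and the first eigenspace is spanned by the coordinate functions.
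\end{enumerate}
\end{theorem}

Theorem \ref{main} rests on a convergence theorem which holds in every closed Riemannian $3$-manifold $M$.

\begin{definition}
A nonzero stationary integral $2$-varifold $V$ in $M$ is \emph{piecewise smooth} if its support is a disjoint union $\cR\cup\Gamma\cup\mathcal P$, where
\begin{enumerate}[label=\roman*.]
\item near each point of $\cR$ the support is a smooth embedded surface;
\item near each point of $\Gamma$ it is a finite union of at least three smooth embedded \emph{half-sheets}, which have $\Gamma$ as common boundary, are otherwise disjoint, and have distinct conormals;
\item $\mathcal P$ is finite.
\end{enumerate}
\end{definition}

The multiplicity of such a $V$ is constant on each component of $\cR$. Let $\cR_2$ be the union of the components where it is at least two, and set
\[\lambda^D(V)=\inf\Big\{\int|\nabla\phi|^2\Big/\int\phi^2\;:\;0\neq\phi\in C_c^\infty(\cR_2)\Big\},\]
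with $\lambda^D(V)=\infty$ if $\cR_2$ is empty. For any $2$-varifold $V$, with weight $\|V\|$ and tangential gradient $\nabla^V$, set
\begin{equation}\label{minmax}
\lambda_k(V)=\inf_E\ \max_{0\neq u\in E}\ \frac{\int|\nabla^Vu|^2\,dV}{\int u^2\,d\|V\|}.
\end{equation}
Here $E$ ranges over the $(k+1)$-dimensional subspaces of $C^\infty(M)$ which inject into $L^2(\|V\|)$. For a smooth embedded surface these are the usual eigenvalues.

\begin{theorem}\label{spectrum}
Let $\Sigma_j$ be closed embedded minimal surfaces in $M$ converging to a piecewise smooth varifold $V$. Then for every $k$,
\[\min\{\lambda_k(V),\lambda^D(V)\}\leq\liminf_{j\to\infty}\lambda_k(\Sigma_j)\leq\limsup_{j\to\infty}\lambda_k(\Sigma_j)\leq\lambda_k(V).\]
In particular, if $V$ has multiplicity one then $\lambda_k(\Sigma_j)\to\lambda_k(V)$ for all $k$.
\end{theorem}

\begin{remark}
Theorem \ref{main}a assumes nothing about the symmetry, genus or origin of $\Sigma$. It applies to all but finitely many members of each family in Sections 6.5--6.7 of \cite{ketover}. The same is true of any sequence of the desingularized Clifford tori of Choe--Soret \cite{cs2} or Kapouleas--Wiygul \cite{kw} that converges to a fixed union of tori.
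\end{remark}

\begin{remark}
The two great spheres above show that Theorem \ref{spectrum} fails for immersed surfaces. The term $\lambda^D(V)$ cannot be dropped either, as one sees from two parallel totally geodesic tori coming together in a flat $3$-torus.
\end{remark}

\begin{remark}
We do not prove Yau's conjecture in general. The proofs use compactness, so they give no explicit value of $N$.
\end{remark}

Section 2 explains the argument. Section 3 proves a local theorem about functions of small energy on embedded minimal surfaces, and Section 4 deduces Theorem \ref{spectrum} from it. In Section 5 we compute the low spectrum of a Hopf lift and prove Theorem \ref{main}.

\section{The main difficulties}

Let $f_j$ be eigenfunctions on $\Sigma_j$ with bounded eigenvalues. In the limit they could take different values on different sheets through a point. Dirichlet energy is scale invariant, so after blowing up at a typical point of $\Gamma$ we obtain functions with energy tending to zero, on surfaces converging to a union of half-planes. We must show that these functions become constant. Since the genus is unbounded there is no smooth model for the surfaces at any scale.

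For area-minimizing boundaries this would follow from the Poincar\'e inequality of Bombieri--Giusti \cite{bg}. Our surfaces are highly unstable. If the energy were exactly zero, however, a nonconstant function would split the surface into two disjoint pieces. One could then find a stable surface between them, which would have to be a plane. This is the argument of Meeks--Simon--Yau \cite{msy} behind the strong halfspace theorem of Hoffman--Meeks \cite{hm}.

When the energy is only small, the two pieces are joined along a level curve, which may be spread densely through the surface. This curve has small capacity in $\Sigma_j$. Our main observation is that it then has small capacity in \emph{any other} minimal surface with bounded area ratios, because the logarithmic potential of a measure is superharmonic on all minimal surfaces at once. So we can solve the Plateau problem away from the curve and still use the stability inequality across it.

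It follows that the differences between sheets vanish along $\Gamma$. They are subsolutions of a Dirichlet problem on $\cR_2$, and so they vanish identically below $\lambda^D(V)$.

For a Hopf lift we expand in Fourier modes along the fibers. The invariant mode is controlled by Minkowski's inequality for mixed volumes. Its reading as a spectral gap goes back to Hilbert, and was developed for geodesic nets by Shenfeld--van Handel \cite{sv}. The next mode contains the coordinate functions, and there we need a sharp estimate. It comes from an integral identity for the horizontal Hessian, in the spirit of the Reilly formula used in \cite{cw}.

The proof thus has three parts:
\begin{enumerate}
\item small energy and a nonflat limit $\Rightarrow$ nearly constant;
\item eigenvalue below $\lambda^D(V)$ $\Rightarrow$ single-valued limit;
\item $\lambda_5(V)\geq3$ and $\lambda^D(V)\geq4$ for the lift of a singular net.
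\end{enumerate}

\section{Functions of small energy}

In this section $B_r$ is the Euclidean ball of radius $r$ about $0\in\bR^3$. We fix metrics $g_j$ on $B_{R_j}$, with $R_j\to\infty$, converging smoothly on compact sets to the Euclidean metric. A surface with index $j$ is called minimal if it is minimal for $g_j$. On compact sets its Euclidean mean curvature is then $o(1)$, and its Euclidean unit normal $\nu$ satisfies $|\nabla\nu|\leq2|A|+o(1)$, where $A$ is the second fundamental form for $g_j$. A surface has \emph{area ratios at most $\Lambda$} if its area in each ball of radius $s$ contained in $B_{R_j}$ is at most $\Lambda s^2$. A varifold is \emph{flat} if almost all of its tangent planes are parallel to one fixed plane.

\begin{theorem}\label{local}
Let $\Sigma_j\subset B_{R_j}$ be properly embedded minimal surfaces with area ratios at most $\Lambda$, converging to a varifold $V$ which is not flat. Let $f_j:\Sigma_j\to[-1,1]$ be smooth, with $\int_{\Sigma_j\cap B_R}|\nabla f_j|^2\to0$ for every $R$. Then for every $R$,
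\[\inf_{c\in\bR}\int_{\Sigma_j\cap B_R}|f_j-c|\longrightarrow0.\]
\end{theorem}

\subsection{Negligible sets}
We call a sequence of sets $N_j\subset\bR^3$ \emph{negligible} if $N_j$ is covered by finitely many open balls, the sum of whose radii tends to zero. Two balls whose closures meet lie in a single ball of radius at most the sum of theirs. We may therefore take the closures to be disjoint.

Given $r$, for large $j$ there is then an $r'\in(r,r+1)$ such that $\partial B_{r'}$ misses the closed balls. We call the complement $O_j$ of the closed balls in $B_{r'}$ a \emph{perforated ball avoiding $N_j$}. It is connected and simply connected. Likewise, for large $j$, any fixed interval contains a height at which the horizontal plane misses the closed balls. Surfaces with bounded area ratios have area $o(1)$ in $B_{r'}\setminus O_j$.

\begin{lemma}\label{short}
Let $r_j\to\infty$, and let $T_j$ be properly embedded minimal surfaces in $B_{r_j}$ with bounded area ratios and piecewise smooth boundary $\partial T_j\subset B_{r_j}$ of length tending to zero. Then a subsequence converges to a stationary integral varifold $W$, possibly zero. For each compact set $C$ disjoint from $\spt W$, the sets $T_j\cap C$ are negligible.
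\end{lemma}

\begin{proof}
The first claim is Allard's compactness theorem \cite{allard}. For the second we use Euclidean lengths and areas. By the Michael--Simon inequality \cite{ms} there is an absolute constant $C_0\geq1$ such that, for large $j$, subdomains of $T_j$ in a fixed ball satisfy $\text{area}\leq C_0\,(\text{boundary length})^2$. Put $c_0=1/(64C_0)$ and fix $0<s_0<\operatorname{dist}(C,\spt W)$.

We claim that for large $j$, each $y\in T_j\cap C$ has a radius $s\leq s_0$ with
\begin{equation}\label{long}
\cH^1(\partial T_j\cap B_s(y))>c_0s.
\end{equation}
Suppose $y$ has none. Then $y$ is an interior point. Let $a(s)$ be the area of $T_j\cap B_s(y)$. For large $j$, independently of $y$, we have $a(s_0)\leq c_0s_0^2$. If $a(s)\leq c_0s^2$, the coarea formula gives $s'\in(s/2,s)$ such that $T_j\cap\partial B_{s'}(y)$ has length at most $3c_0s$. Hence
\[a(s/2)\leq C_0(4c_0s)^2=c_0(s/2)^2.\]
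Iterating contradicts $a(s)/s^2\to\pi$. This proves the claim.

Finitely many of the balls in \eqref{long} cover $T_j\cap C$. Choose a disjoint subfamily whose triples still cover. The radii of the triples sum to at most $3\cH^1(\partial T_j)/c_0$.
\end{proof}

We will twice use the logarithmic cutoff $\chi_R$, which equals $1$ on $B_{\sqrt R}$, vanishes outside $B_R$, and is affine in $\log|x|$ in between. On a surface or varifold with area ratios at most $\Lambda$ it satisfies $\int|\nabla\chi_R|^2\leq C\Lambda/\log R$ for large $R$.

\begin{lemma}\label{halfspace}
A stationary $2$-varifold in $\bR^3$ with bounded area ratios and support in $\{x_3\geq1\}$ has horizontal tangent planes almost everywhere.
\end{lemma}

\begin{proof}
The first variation in the direction $\chi_R^2e_3/x_3$ vanishes. By Cauchy--Schwarz this gives $\int\chi_R^2|\nabla\log x_3|^2\leq4\int|\nabla\chi_R|^2$, with tangential gradients. Let $R\to\infty$.
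\end{proof}

\subsection{Stable separating surfaces}

\begin{lemma}\label{separate}
Let $U\subset\bR^3$ be a bounded open set with a metric smooth near $\overline U$. Let $\Sigma^-$ and $\Sigma^+$ be disjoint, properly embedded minimal surfaces in $U$ of finite area, and let $\Sigma$ be their union. Then there is a properly embedded minimal surface $S\subset U$, possibly empty, such that
\begin{enumerate}[label=\roman*)]
\item every path in $U$ from $\Sigma^-$ to $\Sigma^+$ meets $S$;
\item each component of $S$ is disjoint from $\Sigma$ or is a component of $\Sigma$;
\item $\cH^2(S\cap B)\leq2\cH^2(\Sigma\cap\overline B)+\cH^2(U\cap\partial B)$ for every ball $B$;
\item $\int_S(|A|^2+\operatorname{Ric}(n,n))\phi^2\leq\int_S|\nabla\phi|^2$ for every Lipschitz $\phi$ with compact support in $S$, where $n$ is a unit normal.
\end{enumerate}
\end{lemma}

\begin{proof}
Cut $U$ open along $\Sigma$. We obtain a manifold $\Omega$ with a proper projection to $U$, whose boundary $\partial_-\cup\partial_+$ doubly covers $\Sigma^-\cup\Sigma^+$. Attach open collars $C_\pm$ to $\partial_\pm$ and extend the metric smoothly, obtaining a manifold $\hat\Omega$ without boundary. Minimize the perimeter in $\hat\Omega$ among sets $E$ with $C_-\subset E\subset\hat\Omega\setminus C_+$. The set $C_-$ has finite perimeter, so a minimizer exists by local compactness and lower semicontinuity.

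The boundary $\partial E$ is smooth and minimal away from $\partial_\pm$. It is $C^{1,1}$ everywhere by the regularity theory for smooth obstacles (see \cite[Theorem 1.3]{hi}). The obstacles are minimal, so the mean curvature of $\partial E$ vanishes almost everywhere, and $\partial E$ is smooth. By the strong maximum principle each of its components is disjoint from $\partial\Omega$ or is a component of $\partial\Omega$. Let $S$ be the image of $\partial E$ in $U$. It is properly embedded and satisfies ii).

A path as in i) has a subarc from $\Sigma^-$ to $\Sigma^+$ whose interior misses $\Sigma$. This subarc lifts to a path from $\partial_-$ to $\partial_+$, which must meet $\partial E$. To obtain iii), compare $E$ with the set obtained by removing from it the preimage of $B$ in $\Omega$. We may assume here that $\partial B$ is transverse to $\Sigma$, since the general case follows by approximation. Finally, each component of $\partial E$ may be pushed to at least one side without leaving the class of competitors. This gives iv) for $\phi\geq0$, and the general case follows by considering $|\phi|$.
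\end{proof}

\subsection{Proof of Theorem \ref{local}}
Suppose the conclusion fails for a radius $R_0$. After passing to a subsequence there are $a<b$ and $\delta>0$ such that both $\{f_j<a\}$ and $\{f_j>b\}$ have area at least $\delta$ in $B_{R_0}$. We will show that $V$ is flat. In Steps 1--3 we fix a large $R$, and $o(1)$ refers to $j\to\infty$.

\medskip\noindent\emph{Step 1: A cut of small capacity.}
Choose integers $k_j\to\infty$ with $k_j^2\int_{\Sigma_j\cap B_{4R}}|\nabla f_j|^2\to0$, and divide $(a,b)$ into $k_j$ equal open intervals. The preimage of one of them, $I_j$, has area $o(1)$ in $B_{4R}$. Pick a regular value $t_j$ in the middle third of $I_j$, and set
\[Z_j=\{f_j=t_j\},\qquad\Sigma_j^-=\{f_j<t_j\},\qquad\Sigma_j^+=\{f_j>t_j\}.\]
Let $\beta_j$ be the piecewise linear function which is $1$ on the middle third of $I_j$ and $0$ outside $I_j$. Multiply $\beta_j(f_j)$ by a fixed cutoff equal to $1$ on $B_{2R}$ and supported in $B_{3R}$. The resulting function $\psi_j$ equals $1$ on $Z_j\cap\overline B_{2R}$, and $\int|\nabla\psi_j|^2\to0$.

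Choose compact smooth subdomains $K_j\subset\{\psi_j>1/2\}$ and $D_j\subset B_{4R}$ of $\Sigma_j$, whose interiors contain $Z_j\cap\overline B_{2R}$ and $\Sigma_j\cap\overline B_{3R}$ respectively. Let $\phi_j$ minimize the Dirichlet energy among functions equal to $1$ on $K_j$ and $0$ outside $D_j$. Then $0\leq\phi_j\leq1$. Comparison with $\min(2\psi_j,1)$ shows that $m_j:=\int|\nabla\phi_j|^2\to0$. As distributions on $\Sigma_j$,
\[-\Delta\phi_j=\pi_j-\pi_j',\]
where $\pi_j$ and $\pi_j'$ are nonnegative measures with smooth densities on $\partial K_j$ and $\partial D_j$. The mass of $\pi_j$ is $m_j$.

\medskip\noindent\emph{Step 2: An ambient potential.}
Let $d$ be the distance of $g_j$, and set $G(x,y)=\frac1{2\pi}\log\frac{10R}{d(x,y)}$. For large $j$ this is positive on $B_{4R}\times B_{4R}$. Since the curvature of $g_j$ tends to zero, $\nabla^2(d^2/2)=g_j+o(1)d^2$ in either variable. Hence on any minimal surface, away from the pole,
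\begin{equation}\label{super}
2\pi\Delta G=\frac{2|\nabla d|^2-\Delta(d^2/2)}{d^2}\leq o(1),
\end{equation}
uniformly in the surface and the pole. For $y$ in the interior of $K_j$, Green's formula on $\Sigma_j$ gives
\[\int G(\cdot,y)\,d\pi_j\geq\int G(\cdot,y)\,d(\pi_j-\pi_j')=\phi_j(y)-\int_{\Sigma_j}\phi_j\,\Delta G(\cdot,y)\geq1-o(1).\]
Define a continuous nonnegative function on $B_{4R}$ by
\[w_j(y)=2\int G(x,y)\,d\pi_j(x).\]
For large $j$ we have $w_j>1$ on $K_j$. So the open set $U_j=B_{2R}\cap\{w_j<1\}$ misses $Z_j$, and $w_j$ is smooth on it. By \eqref{super}, $\Delta w_j\leq o(1)$ on every minimal surface in $U_j$.

The sets $\{w_j\geq1/4\}\cap\overline B_{2R}$ are negligible, by the argument of Cartan's lemma. Indeed, if $\pi_j(B_s(y))\leq\sqrt{m_j}\,s$ for all $s$, then $w_j(y)\leq CR\sqrt{m_j}<1/4$. So each point of the set is the center of a ball with $\pi_j(B_s(y))>\sqrt{m_j}\,s$. As in Lemma \ref{short}, we obtain a finite cover whose radii sum to at most $3\sqrt{m_j}$.

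\medskip\noindent\emph{Step 3: A separating surface of small curvature.}
Apply Lemma \ref{separate} to $\Sigma_j^\pm\cap U_j$ to obtain $S_j\subset U_j$. For large $j$ its area ratios are at most a constant $\Lambda'$ depending only on $\Lambda$. Therefore
\begin{equation}\label{gradw}
\int_{S_j}|\nabla w_j|\leq Cm_j\sup_x\int_{S_j}\frac{d\cH^2(y)}{|x-y|}\leq C\Lambda'Rm_j\longrightarrow0.
\end{equation}
Put $\eta=\max(3/4-w_j,0)$ and $\chi=\chi_R$, so that $\chi\eta$ has compact support in $S_j$. Multiply $\Delta w_j\leq o(1)$ by $\chi^2\eta$ and integrate by parts:
\[\int_{S_j}\chi^2|\nabla\eta|^2\leq2\int_{S_j}|\nabla\chi||\nabla w_j|+o(1)=o(1).\]
Now use $\chi\eta$ in the stability inequality. Since $\eta\geq1/4$ where $w_j\leq1/2$, we get
\begin{equation}\label{curv}
\int_{S_j\cap B_{\sqrt R}\cap\{w_j\leq1/2\}}|A|^2\leq\frac{C\Lambda'}{\log R}+o(1).
\end{equation}

From now on let $R$ depend on $j$ and tend to infinity slowly enough that all the $o(1)$ terms above, and the sum of radii in Step 2, still tend to zero. Let $r_j\to\infty$ more slowly still. By \eqref{gradw} and the coarea formula there are regular values $\theta_j\in(1/4,1/2)$ of $w_j|_{S_j}$ such that the surfaces $T_j=S_j\cap B_{r_j}\cap\{w_j\leq\theta_j\}$ have short boundary. Together with \eqref{curv}, this gives
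\begin{equation}\label{T}
\cH^1(\partial T_j)\longrightarrow0,\qquad\int_{T_j}|\nabla\nu|\longrightarrow0.
\end{equation}
By Lemma \ref{short} we may assume that $T_j$ converges to a stationary integral varifold $W$.

\medskip\noindent\emph{Step 4: $W$ is a nonempty finite sum of planes.}
Suppose $W=0$. By Lemma \ref{short} and Step 2, the sets $(T_j\cup\{w_j\geq1/4\})\cap\overline B_{R_0+1}$ are negligible. Take a perforated ball avoiding them, with $r=R_0$. It is a connected open subset of $U_j\setminus S_j$. It meets both $\Sigma_j^-$ and $\Sigma_j^+$, since each has area at least $\delta$ in $B_{R_0}$. This contradicts Lemma \ref{separate} i). So $W\neq0$.

Let $F$ be a smooth even function on the unit sphere and $Y$ a compactly supported vector field. Integrating $\dv(F(\nu)Y)$ over $T_j$ and using \eqref{T}, we find
\[\int F(\nu)\,\dv_{\nu^\perp}Y\,dW=0.\]
Disintegrate $W$ over the normal line $\pm\nu$. The identity says that for almost every $\pm\nu$, the corresponding measure on $\bR^3$ is invariant under translations by $\nu^\perp$. Thus $W$ is a superposition of planes contained in $\spt W$. Being stationary and integral, $W$ has density at least one on its support. Its area ratios are bounded, so the support contains only finitely many planes.

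\medskip\noindent\emph{Step 5: $V$ splits along a plane.}
Rotate so that some plane of $W$ is horizontal. Let $W'$ be the sum of the horizontal planes of $W$, and let $\{x_3=h\}$ be the highest. Choose $c\in(0,1)$ such that $|\nu_3|<c$ on the remaining planes of $W$. By \eqref{T} and the coarea formula there are $c_j\in(c,\frac{1+c}2)$ such that
\[T_j'=T_j\cap\{|\nu_3|\geq c_j\}\]
has piecewise smooth boundary of length $o(1)$. These surfaces converge to $W'$.

Fix $\epsilon\in(0,1)$ so small that
\[C=\{x_3\geq h+\epsilon\}\cup\{h-4\epsilon\leq x_3\leq h-\epsilon\}\]
misses $\spt W'$, and fix $r>|h|+10$. The parts of $\{w_j\geq1/4\}$, $\partial T_j'$ and $T_j'\cap C$ in $\overline B_{r+1}$ are negligible. The second is a finite union of curves of small total length, and the third is covered by Lemma \ref{short}. Let $O_j\subset U_j$ be a perforated ball avoiding all three.

Orient $T_j'\cap O_j$ by its upward normal. It is a properly embedded surface without boundary in the simply connected set $O_j$. Hence there is a locally constant integer-valued function $n_j$ on $O_j\setminus T_j'$ which increases by one on crossing $T_j'$ upward. We claim that $n_j$ is constant on each of
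\[O_j^+=O_j\cap\{x_3>h+2\epsilon\},\qquad O_j^-=O_j\cap\{h-3\epsilon<x_3<h-2\epsilon\}.\]
Indeed, using horizontal planes that miss the removed balls, we can place each of these sets in a connected subset of $O_j\cap C$.

The two constants are different. To see this, note that $T_j'$ has area at least $\epsilon^2$ in $B_\epsilon(he_3)$ for large $j$. The part of this area inside a vertical cylinder of radius $s$ is at most a constant times $\Lambda's$. Summing over the removed balls, we find a vertical line which misses all of them and meets $T_j'\cap B_\epsilon(he_3)$. Along this line $n_j$ is nondecreasing, and it jumps at least once between $O_j^-$ and $O_j^+$.

By Lemma \ref{separate} ii), and because $O_j$ misses $\partial T_j'$, each component of $\Sigma_j\cap O_j$ is either contained in $T_j'$ or disjoint from it. Let $\Xi_j$ be the union of the components which meet $O_j^+$. They are disjoint from $T_j'$, so $n_j$ is constant on them, and they miss $O_j^-$.

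There are cutoffs $\zeta_j$ vanishing near the removed balls and equal to $1$ outside their doubles, with $\int_{\Sigma_j\cap B_r}(|\nabla\zeta_j|+1-\zeta_j)\to0$. It follows that a subsequence of $\Xi_j\cap\{x_3>h-3\epsilon\}$ converges to a varifold $V^+$ which is stationary in $B_r$ and satisfies there
\[V|_{\{x_3>h+2\epsilon\}}\leq V^+\leq V|_{\{x_3\geq h-2\epsilon\}}.\]
Letting $r\to\infty$ we obtain such a $V^+$ in all of $\bR^3$. Now $V^+$ and $V-V^+$ are both stationary, and each lies in a horizontal halfspace. By Lemma \ref{halfspace} both have horizontal tangent planes. So $V$ is flat, which is a contradiction. \qed

\section{Proof of Theorem \ref{spectrum}}

On a fixed finite-dimensional subspace of $C^\infty(M)$, both quadratic forms in \eqref{minmax} depend continuously on the varifold. Hence
\begin{equation}\label{usc}
V_j\to V\quad\Longrightarrow\quad\limsup_{j\to\infty}\lambda_k(V_j)\leq\lambda_k(V).
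\end{equation}
This gives the upper bound. For the lower bound, write $\mu=\|V\|$. By monotonicity, $V$ and the $\Sigma_j$ have uniformly bounded area ratios.

\subsection{Functions on the limit}

\begin{lemma}\label{dense}
Let $u\in H^1_{\rm loc}(\cR)$ be bounded, with $\int|\nabla u|^2d\mu<\infty$. If the traces of $u$ from the different half-sheets agree almost everywhere on $\Gamma$, then $u$ is a limit in $H^1(\mu)$ of restrictions of functions in $C^\infty(M)$. If all the traces vanish, then $u$ is a limit of functions in $C_c^\infty(\cR)$.
\end{lemma}

\begin{proof}
Using logarithmic cutoffs we may assume that $u$ vanishes near $\mathcal P$. By a partition of unity it then suffices to treat $u$ supported near a point of $\Gamma$. The second claim is now standard. For the first, identify each half-sheet with a half-disk by coordinates $(t,y)$, $y\geq0$, where $t$ is the restriction of one smooth function on $M$. Let $u_1,\dots,u_m$ be the resulting functions on the half-disk. Approximate $u_1$ by smooth functions that depend only on $t$ near $y=0$. Each $u_i-u_1$ has zero trace, so it can be approximated by smooth functions vanishing near $y=0$. The resulting approximations of $u$ are smooth on $\cR$ and are smooth functions of $t$ near $\Gamma$. They therefore extend smoothly to $M$.
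\end{proof}

Say that locally bounded functions $u_j$ on $\Sigma_j$ \emph{converge weakly} to $u$ if $u_j\cH^2|_{\Sigma_j}\to u\mu$ as measures. Near compact subsets of $\cR$ the tangent planes of $\Sigma_j$ converge in measure to those of $\cR$. So we may also pass to the limit in the integral of $u_j$ against a continuous function of the point and the tangent plane supported there.

Let $Y$ be a compactly supported tangent field on $\cR$, extended smoothly to $M$. Minimality gives $\int_{\Sigma_j}u_j\dv_{\Sigma_j}Y=-\int_{\Sigma_j}\langle\nabla u_j,Y\rangle$. Taking the limit and then the supremum over $Y$, we obtain
\begin{equation}\label{lsc}
\int_\cR|\nabla u|^2\,d\mu\leq\liminf_{j\to\infty}\int_{\Sigma_j}|\nabla u_j|^2.
\end{equation}
The same holds with both integrals restricted to an open subset of $M$.

\subsection{Limits of eigenfunctions}
Suppose that $\Delta f_j=-\lambda^jf_j$ on $\Sigma_j$, with $\int f_j^2=1$ and $\lambda^j\to\lambda<\lambda^D(V)$. Since $\Delta f_j^2\geq-2\lambda^jf_j^2$, the mean value inequality on minimal surfaces bounds $|f_j|$ uniformly. Pass to a subsequence such that $f_j$ converges weakly to a bounded function $f$, and $|\nabla f_j|^2\cH^2|_{\Sigma_j}$ converges to a finite measure $e$.

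For $\varphi\in C^\infty(M)$, the function $\Delta_{\Sigma_j}\varphi$ is the trace of the ambient Hessian over the tangent plane. Passing to the limit in $\int f_j(\Delta_{\Sigma_j}\varphi+\lambda^j\varphi)=0$ shows that $f$ is smooth on $\cR$ with $\Delta f=-\lambda f$. By \eqref{lsc}, $\int|\nabla f|^2d\mu\leq\lambda$. Extend $f$ to a smooth function $\tilde f$ on a neighborhood of $\cR$ in $M\setminus(\Gamma\cup\mathcal P)$.

\begin{proposition}\label{single}
The traces of $f$ agree almost everywhere on $\Gamma$. Along a further subsequence, $\int_{\Sigma_j}|f_j-\tilde f|\to0$ near each compact subset of $\cR$.
\end{proposition}

\begin{proof}
We may assume that $\sigma_j=|f_j-\tilde f|$ converges weakly to a bounded function $\sigma\geq0$ on $\cR$. We must show that $\sigma=0$. Applying \eqref{lsc} on an exhaustion of $\cR$ gives $\int|\nabla\sigma|^2d\mu\leq4\lambda$. By Kato's inequality,
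\[\Delta\sigma_j\geq-\lambda^j\sigma_j-|\Delta_{\Sigma_j}\tilde f+\lambda^j\tilde f|.\]
The last term tends to zero in $L^1$ near compact subsets of $\cR$. Hence
\begin{equation}\label{sub}
\Delta\sigma\geq-\lambda\sigma\quad\text{weakly on }\cR.
\end{equation}
On $\cR\setminus\cR_2$ the surfaces converge smoothly by Allard's theorem \cite{allard}, and elliptic estimates give $\sigma=0$ there.

Let $p\in\Gamma$ be a point that is not an atom of $e$. This excludes only countably many points. We claim that
\[\omega(r):=\limsup_{j\to\infty}\ \frac1{r^2}\inf_c\int_{\Sigma_j\cap B_r(p)}|f_j-c|\longrightarrow0\quad\text{as }r\to0.\]
Otherwise $\omega(r_i)>\delta>0$ for some $r_i\to0$. Rescale by $1/r_i$ in normal coordinates at $p$. The rescalings of $V$ converge to a sum of at least three distinct half-planes, which is not flat. Choose $j_i$ so large that the rescalings of $\Sigma_{j_i}$ have the same limit, and that the energy of $f_{j_i}$ in $B_{\sqrt{r_i}}(p)$ is at most $e(\overline B_{\sqrt{r_i}}(p))+1/i$. We can also arrange that the expression defining $\omega(r_i)$ exceeds $\delta$ at $j=j_i$. Energy is scale invariant, so the rescaled functions have energy tending to zero on every ball. After dividing them by a fixed constant, we contradict Theorem \ref{local}.

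By the claim there are constants $c_r$ such that
\[\int_{B_r(p)}|f-c_r|\,d\mu\leq\omega(r)r^2,\qquad\int_{B_r(p)}\sigma\,d\mu\leq2\omega(r)r^2.\]
The second estimate uses $\sigma_j\leq|f_j-c_r|+|\tilde f-c_r|$. At almost every boundary point $p$, the trace of an $H^1$ function on a half-sheet is the limit of its averages over $B_r(p)$ \cite[Section 5.3]{eg}. So the traces of $f$ agree and those of $\sigma$ vanish.

By Lemma \ref{dense}, $\sigma$ is an $H^1$ limit of functions with compact support in $\cR_2$, which we may take nonnegative. Testing \eqref{sub} against them gives
\[\lambda^D(V)\int\sigma^2\,d\mu\leq\int|\nabla\sigma|^2\,d\mu\leq\lambda\int\sigma^2\,d\mu.\]
Since $\lambda<\lambda^D(V)$, we conclude that $\sigma=0$.
\end{proof}

We can now finish the proof of Theorem \ref{spectrum}. Let $\lambda=\liminf\lambda_k(\Sigma_j)$ and suppose $\lambda<\lambda^D(V)$. Along a subsequence realizing this limit, take orthonormal eigenfunctions $f_j^0,\dots,f_j^k$ for $\lambda_0(\Sigma_j),\dots,\lambda_k(\Sigma_j)$, and apply Proposition \ref{single} to each. These functions are uniformly bounded and $\Gamma\cup\mathcal P$ is a closed $\mu$-null set. So their limits $f^0,\dots,f^k$ are orthonormal in $L^2(\mu)$. By \eqref{lsc}, every $u$ in the span of the limits satisfies $\int|\nabla u|^2d\mu\leq\lambda\int u^2d\mu$. Approximating the $f^i$ by Lemma \ref{dense}, we obtain $\lambda_k(V)\leq\lambda$. \qed

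\section{Minimal surfaces near Hopf lifts}

Give the base $\bS^2$ the round metric of radius $1/2$, so that $H$ is a Riemannian submersion. Let $X_1,X_2,X_3$ be the standard orthonormal frame of Killing fields on $\bS^3$, with $X_3$ generating the Hopf action. We have $\nabla_{X_i}X_j=-\nabla_{X_j}X_i$ and
\[[X_1,X_2]=2X_3,\qquad[X_2,X_3]=2X_1,\qquad[X_3,X_1]=2X_2.\]
Let $\xi$ be the horizontal plane field spanned by $X_1,X_2$, and let $\nabla_\xi u$ be the horizontal part of the gradient.

\subsection{The low spectrum of a Hopf lift}

\begin{lemma}\label{det}
For every $u\in C^\infty(\bS^3)$,
\[\int_{\bS^3}\det\big(\nabla^2u|_\xi\big)=\int_{\bS^3}2|\nabla_\xi u|^2-3(X_3u)^2.\]
\end{lemma}

\begin{proof}
Write $u_i=X_iu$ and $u_{ij}=X_iX_ju$. The entries of the Hessian are $\frac12(u_{ij}+u_{ji})$, and $u_{12}-u_{21}=2u_3$. So the determinant equals $u_{11}u_{22}-u_{12}u_{21}-u_3^2$. The $X_i$ are divergence free, and integration by parts gives
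\[\int u_{11}u_{22}=-\int u_1X_1X_2u_2=\int u_{21}u_{12}-2\int u_1u_{32}.\]
In the same way,
\begin{align*}
2\int u_1u_{32}&=\int u_1u_{32}-u_2u_{31}=\int u_1(u_{23}-2u_1)-u_2(u_{13}+2u_2)\\
&=\int u_3(u_{12}-u_{21})-2|\nabla_\xi u|^2=\int2u_3^2-2|\nabla_\xi u|^2.
\end{align*}
Combining these proves the lemma.
\end{proof}

\begin{proposition}\label{hopf}
If $V=H^{-1}(\cT)$ for a geodesic net $\cT$, then $\lambda_5(V)\geq3$.
\end{proposition}

\begin{proof}
The group $SU(2)$ commutes with the Hopf action and acts on the base by rotations. Let $V_\epsilon$ be the average of the images of $V$ against a smooth, everywhere positive approximate identity on $SU(2)$. Then $V_\epsilon$ is stationary and $V_\epsilon\to V$. By \eqref{usc} it suffices to prove that $\lambda_5(V_\epsilon)\geq3$.

Let $\tau$ be the unit tangent of $\cT$. The tensor-valued measure $\tau\otimes\tau\,\|\cT\|$ is divergence free because the net is balanced. Its average $T$ is a smooth divergence-free tensor on $\bS^2$. It is positive definite, since rotations act transitively on unit vectors. Put $\rho=\tr T$, and lift $T$ to $\xi$ and $\rho$ to $\bS^3$. The two quadratic forms of $V_\epsilon$ are
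\[\int_{\bS^3}\rho\,(X_3u)^2+T(\nabla_\xi u,\nabla_\xi u)\qquad\text{and}\qquad\int_{\bS^3}\rho\,u^2.\]
Stationarity of $V_\epsilon$, applied to fields $v\nabla u$, shows that the numbers $\lambda_i(V_\epsilon)$ are the eigenvalues of the elliptic problem
\begin{equation}\label{eq}
X_3^2u+\rho^{-1}\tr\big(T\,\nabla^2u|_\xi\big)=-\lambda u.
\end{equation}
This problem is invariant under the Hopf action. It therefore has a basis of smooth real eigenfunctions with $X_3^2u=-k^2u$ for integers $k\geq0$. We show that such an eigenfunction with $\lambda<3$ is constant or linear. These functions span a space of dimension five, so the proposition will follow.

If $k\geq2$, the first term of the energy already gives $\lambda\geq4$.

If $k=0$, then $u$ is a function on the base, which we rescale for the moment to radius one. The cofactor tensor of $T$ is a positive definite Codazzi tensor. It thus equals $\nabla^2h+hg$, where $h$ is the support function of a smooth convex body $K\subset\bR^3$. The mixed volume of $K$ with two functions $u,v$ on the sphere is
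\[\mathsf V(u,v,K)=\frac16\int_{\bS^2}uv\tr T-T(\nabla u,\nabla v).\]
Minkowski's quadratic inequality \cite[Chapter 7]{schneider} states that
\[\mathsf V(L,B,K)^2\geq\mathsf V(L,L,K)\,\mathsf V(B,B,K)\]
for convex bodies $L,B,K$ in $\bR^3$. Take $B$ to be the unit ball, and $L$ the body with support function $1+tu$ for small $t\neq0$. If $\int\rho u=0$ we obtain $\mathsf V(u,u,K)\leq0$, that is, $\int T(\nabla u,\nabla u)\geq\int\rho u^2$. Returning to radius $1/2$, we see that a nonconstant $u$ has $\lambda\geq4$.

If $k=1$, equation \eqref{eq} says that the symmetric $2\times2$ matrix
\[Q=\nabla^2u|_\xi+(\lambda-1)u\,I\]
satisfies $\tr(TQ)=0$. Since $T$ is positive definite, $\det Q\leq0$ everywhere. We integrate this against the \emph{round} volume. As $u$ has mean zero on each fiber and $\lambda_1(\bS^3)=3$,
\[E:=\int_{\bS^3}|\nabla u|^2-3u^2=\int_{\bS^3}|\nabla_\xi u|^2-2u^2\geq0,\]
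with equality only if $u$ is linear. By Lemma \ref{det},
\begin{align*}
0\geq\int_{\bS^3}\det Q&=\int_{\bS^3}(3-\lambda)|\nabla_\xi u|^2+\big((\lambda-1)^2-3\big)u^2\\
&=(3-\lambda)E+(\lambda-2)^2\int_{\bS^3}u^2.
\end{align*}
If $\lambda<3$, this forces $\lambda=2$ and $E=0$.
\end{proof}

\begin{lemma}\label{dirichlet}
If the support of $\cT$ is not a great circle, then $V=H^{-1}(\cT)$ is piecewise smooth and $\lambda^D(V)\geq4$.
\end{lemma}

\begin{proof}
At a vertex where only two arcs meet, they are opposite and have equal multiplicity. Erasing such vertices, we see that $V$ is piecewise smooth, with $\Gamma$ the union of the fibers over the remaining ones.

We claim that each open edge is at most half of a great circle. For this, take the base to have radius one. Let $C$ be the great circle containing the edge, and let $\ell$ be a nonzero linear function vanishing on $C$. For smooth $\varphi$, integrate by parts twice along each edge. Using $\ell''=-\ell$ and the balancing at the vertices, we obtain
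\[\int|\ell|\,(\varphi''+\varphi)\,d\|\cT\|=\sum_va_v\varphi(v).\]
The sum runs over the points $v\in C$ lying in the closure of an edge not contained in $C$, and each $a_v$ is positive. The choice $\varphi=1$ shows that there are such points. Linear $\varphi$ give $\sum a_vv=0$, so they do not lie in an open half of $C$. None of them lies on our open edge, and the claim follows.

On the base of radius $1/2$, each edge thus has length at most $\pi/2$. Its lift is a flat cylinder of that width, whose first Dirichlet eigenvalue is at least $4$.
\end{proof}

\subsection{Proof of Theorem \ref{main}a}
Let $\Sigma_j$ be any closed embedded minimal surfaces converging to $H^{-1}(\cT)$. Theorem \ref{spectrum}, Proposition \ref{hopf} and Lemma \ref{dirichlet} give
\[\liminf_{j\to\infty}\lambda_5(\Sigma_j)\geq3.\]
So for large $j$ we have $\lambda_5(\Sigma_j)>3-\delta>2$. The limit is not a great sphere, so for large $j$ the four coordinate functions are linearly independent on $\Sigma_j$. Together with the constants they account for all of $\lambda_0,\dots,\lambda_4$. \qed

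\subsection{Large symmetry groups: Proof of Theorem \ref{main}b}
Suppose there are counterexamples $\Sigma_j$ of area at most $\Lambda$, with groups $G_j$ of order tending to infinity.

Regard $\bS^3$ as the unit quaternions, with the Hopf action given by left multiplication by $e^{i\theta}$. Elements of $SO(4)$ have the form $x\mapsto axb^{-1}$. Let $L_j,R_j\subset SO(3)$ be the images of $G_j^+=G_j\cap SO(4)$ under $a$ and $b$ respectively, so that $|G_j^+|\leq2|L_j||R_j|$. The Clifford tori are the sets $\{x:\langle px,xq\rangle=0\}$, where $p,q$ are unit imaginary quaternions. They correspond bijectively to pairs of axes $(\pm p,\pm q)$, on which $a$ and $b$ act by rotation. Recall that a finite subgroup of $SO(3)$ is cyclic, dihedral, or one of the three polyhedral groups. The cyclic and dihedral groups preserve an axis, which is unique when the order is large.

If $G_j\neq G_j^+$, then $L_j$ and $R_j$ are conjugate. For large $j$ both are then large, so $G_j^+$ preserves exactly one Clifford torus. By normality $G_j$ preserves it too, contrary to hypothesis. Thus $G_j=G_j^+$ for large $j$, and one of $L_j,R_j$ is polyhedral. After a reflection we may assume that it is $R_j$.

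The kernel of $G_j\to R_j$ is a group of left multiplications of index at most $60$. For large $j$ it is cyclic or binary dihedral, and so it has a cyclic subgroup of index at most two. After rotating $\Sigma_j$, this subgroup lies in the Hopf circle, and its order tends to infinity. Hence a subsequence of $\Sigma_j$ converges to a nonzero stationary integral varifold $V$ invariant under the Hopf action. Such a $V$ is the lift of a stationary integral $1$-varifold $\cT$ in $\bS^2$, which is a geodesic net by Allard--Almgren \cite{aa}.

Suppose $\cT$ were supported on a great circle. By monotonicity, $\Sigma_j$ would converge to a Clifford torus in the Hausdorff sense. Every element of $G_j$ would move this torus by $o(1)$, and so every element of $R_j$ would move its axis $\pm q$ by $o(1)$. This is impossible, because $R_j$ is irreducible and hence the average of $\gamma q\otimes\gamma q$ over $\gamma\in R_j$ is $\frac13I$. Theorem \ref{main}a therefore applies to $\Sigma_j$ for large $j$, a contradiction. \qed

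\subsection{Remaining questions}
Among Hopf lifts, the only ones for which Theorem \ref{spectrum} gives no information are the Clifford tori with multiplicity at least two. They have no singular curve to tie the sheets together, and $\lambda^D=0$. Near them one would have to use the instability of the torus to show that the necks between the sheets carry enough energy.

For limits of multiplicity one, Theorem \ref{spectrum} turns the conjecture into a question about the limit. If embedded minimal surfaces in $\bS^3$ converge to such a piecewise smooth $V$ with $\lambda_5(V)>2$, then all but finitely many satisfy Yau's conjecture. If $\lambda_1(V)<2$, then all but finitely many are counterexamples. We do not know whether $\lambda_1(V)=2$ for every stationary $2$-varifold in $\bS^3$.

\end{document}
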